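\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Wb}{\overline{W}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\BDiff}{BDiff}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\title[A Short Proof of Stability in Dimension $4n+1$]{A Short Proof of Homological Stability for Diffeomorphism Groups of Manifolds of Dimension $4n+1$}
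\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Perlmutter's theorem that the diffeomorphism groups of $2$-connected $(4n+1)$-manifolds, $n\geq 2$, are homologically stable under connected sum with a $(2n-1)$-connected manifold whose $2n$-th homology group is finite of odd order. General position and a computation of two relative homotopy groups take the place of the embedding and disjunction theory of $\Z/k$-manifolds. The complex of embeddings is shown to be highly connected by a direct induction, with no comparison to an algebraic complex. The isomorphism range improves by one.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Main result}
For a compact smooth manifold $M$, write $\Diff^{\partial}(M)$ for the topological group of diffeomorphisms that are the identity near $\partial M$. Given a component $\partial_0M$ of the boundary and a closed connected manifold $W$ of the same dimension as $M$, we form $M\# W$ by gluing the cobordism $([0,1]\times\partial_0M)\# W$ to $M$. Extension by the identity induces the \emph{stabilization map}
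\[
\BDiff^{\partial}(M)\longrightarrow \BDiff^{\partial}(M\# W).
\]
Our purpose is to give a simple proof of the following theorem.

\begin{theorem}\label{thm:main}
Let $n\geq 2$ and let $M$ be a compact $2$-connected manifold of dimension $4n+1$ with $\partial M\neq\emptyset$. Let $W$ be a closed $(2n-1)$-connected manifold of the same dimension such that $H_{2n}(W;\Z)$ is finite of odd order. Then
\[
H_\ell(\BDiff^{\partial}(M\# W^{\# g});\Z)\longrightarrow H_\ell(\BDiff^{\partial}(M\# W^{\# (g+1)});\Z)
\]
is surjective for $g\geq 2\ell+1$ and bijective for $g\geq 2\ell+2$.
\end{theorem}

\begin{remark}
This is due to Perlmutter \cite[Theorem 1.1]{P}, with bijectivity for $g\geq 2\ell+3$. His statement also asks that $W$ be stably parallelizable, which follows from the other hypotheses by obstruction theory and Bott periodicity. The model for the theorem is the even-dimensional result of Galatius and Randal-Williams \cite{GRW}. Krannich \cite{K} has pointed out an extension to twisted coefficients, which takes Perlmutter's connectivity theorem as input. We know of no earlier proof other than Perlmutter's.
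\end{remark}

\subsection{Stabilization one prime power at a time}
Let $k>1$ be a power of an odd prime. Attach two $(2n+1)$-handles to $D^{4n+2}$ along a pair of framed $2n$-spheres with linking number $k$, and let $W_k$ be the boundary of the result (compare \cite[Section 2]{CW}). The intersection matrix is $\left(\begin{smallmatrix}0&k\\-k&0\end{smallmatrix}\right)$, so $W_k$ is $(2n-1)$-connected with $H_{2n}(W_k)\cong(\Z/k)^2$.

The elements of $\pi_{2n}(M)$ annihilated by $k$ carry an alternating $\Z/k$-valued linking form. Reduce this form modulo the prime dividing $k$, and let $r(M)$ be half the rank of the result. This number depends on $k$; see Sections \ref{sec:algebra} and \ref{sec:manifolds}. We will deduce Theorem \ref{thm:main} from the following statement.

\begin{theorem}\label{thm:rank}
For $M$ as in Theorem \ref{thm:main}, the map
\[
H_\ell(\BDiff^{\partial}(M);\Z)\longrightarrow H_\ell(\BDiff^{\partial}(M\# W_k);\Z)
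\]
is surjective for $r(M)\geq 2\ell+1$ and bijective for $r(M)\geq 2\ell+2$.
\end{theorem}

\subsection{Methodology}
Write $W'_k$ for $W_k$ with an open disk removed. As in \cite{GRW} and \cite{P}, the task is to show that a complex of disjoint copies of $W'_k$ in $M$ is highly connected. For this one must realize a hyperbolic plane in the linking form by a copy of $W'_k$ which avoids the spines of finitely many given copies. In \cite{P} the plane is represented by two $\Z/k$-manifolds, which are immersed by an $h$-principle, then embedded, and then moved off the given spines using a mod $k$ Whitney trick and the invariants of Hatcher and Quinn. Connectivity is then lifted from an algebraic complex through a chain of intermediate complexes. Our argument differs in three places.

First, we delete the given spines \emph{before} embedding anything. Their complement $U$ is $2$-connected, and $\pi_{2n+1}(M,U)=0$ because $k$ is odd. It follows that the linking form of $U$ is the expected orthogonal complement (Proposition \ref{prop:complement}). No intersections ever have to be removed by an isotopy.

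Second, we embed a Moore space in $U$ only up to homotopy type. A generic map has a $1$-dimensional singular set, and its image can be repaired with cells of dimension at most $3$ (Proposition \ref{prop:embed}). This is the simplest case of Stallings' technique of embedding up to homotopy \cite{St}; see also \cite{W66}. We give the argument in full. The last step, in which a regular neighborhood is recognized as $W'_k$ by duality and Wall's classification, follows Perlmutter.

Third, we work with a countable dense set of embeddings in mutual general position. On this set, the two-step induction that Galatius and Randal-Williams devised for quadratic modules \cite[Theorem 3.2]{GRW}, and that \cite{P} adapts to linking forms, can be run on the embeddings themselves (Proposition \ref{prop:discrete}). The algebraic complex, the stable rank and all the lifting arguments become unnecessary.

The use of cores, the proof of Lemma \ref{lem:flag} and the final spectral sequence argument also follow \cite{GRW}. Apart from standard algebraic and differential topology, we quote two general facts on semi-simplicial spaces and Wall's classifications of linking forms and of highly connected manifolds. All of these are inputs to \cite{P} as well. No result of \cite{P} is used.

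\subsection{Organization}
Sections \ref{sec:simplicial} and \ref{sec:algebra} each contain one preliminary lemma. Section \ref{sec:manifolds} constructs embeddings of $W'_k$, and Section \ref{sec:disjunction} studies complements. High connectivity is proved in Section \ref{sec:connectivity}, and the two theorems above in Section \ref{sec:stability}. Throughout, $n\geq2$, $d=4n+1$, and $k>1$ is a power of an odd prime. Homology has integer coefficients. A space is $(-1)$-connected if it is non-empty, and every space is $c$-connected for $c\leq-2$.

\section{Simplicial Techniques}\label{sec:simplicial}

Let $V$ be a Hausdorff space with a continuous function $t\colon V\to\R$ and a symmetric relation, called \emph{adjacency}, which is open in $V\times V$. Assume that $t$ takes different values at adjacent points. Let $X_p(V)\subset V^{p+1}$ be the space of tuples $(v_0,\dots,v_p)$ of pairwise adjacent points with $t(v_0)<\dots<t(v_p)$. These form a semi-simplicial space $X_\bullet(V)$. We identify a simplex with its set of vertices.

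For a subset $S\subset V$, let $S^\delta$ denote $S$ with the discrete topology and put $K(S)=|X_\bullet(S^\delta)|$. This is the simplicial complex of finite sets of pairwise adjacent points of $S$. For a finite set $\sigma\subset V$, let $S_\sigma$ be the set of points of $S$ adjacent to every point of $\sigma$.

We use the following general facts \cite[Propositions 2.6--2.8]{GRW}.
\begin{enumerate}
\item[(a)] Let $B$ be a Hausdorff space, $T_\bullet$ a semi-simplicial set, and $E_\bullet\subset B\times T_\bullet$ a semi-simplicial subspace which is open in each degree. If the fiber of $E_\bullet$ over each point of $B$ has $m$-connected realization, then $|E_\bullet|\to B$ is $(m+1)$-connected.
\item[(b)] A map of semi-simplicial spaces which is $(c-p)$-connected in each degree $p$ has $c$-connected realization.
\end{enumerate}

\begin{lemma}\label{lem:flag}
Let $S\subset V$, and suppose that $K(S_\sigma)$ is $(c-p-1)$-connected for all $p\geq0$ and all $\sigma\in X_p(V)$. Then every map from a sphere of dimension at most $c$ to $|X_\bullet(V)|$ factors up to homotopy through $K(S)$.
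\end{lemma}

\begin{proof}
Let $E_{p,q}\subset X_p(V)\times X_q(S^\delta)$ be the open set of pairs $(\sigma,\tau)$ with $\tau\subset S_\sigma$. By (a), the map $|E_{p,\bullet}|\to X_p(V)$ is $(c-p)$-connected. By (b), the projection $|E_{\bullet,\bullet}|\to|X_\bullet(V)|$ is $c$-connected, so the given map lifts to $|E_{\bullet,\bullet}|$ up to homotopy. For $(\sigma,\tau)\in E_{p,q}$ the union $\sigma\cup\tau$ is a simplex, and the order of its vertices is locally constant in $(\sigma,\tau)$. Linear interpolation in this simplex is a homotopy from the projection to the composite $|E_{\bullet,\bullet}|\to K(S)\to|X_\bullet(V)|$.
\end{proof}

\section{Alternating Forms}\label{sec:algebra}

Let $A$ be a $\Z/k$-module with an alternating bilinear form $b\colon A\times A\to\Z/k$, which may be singular. A \emph{hyperbolic plane} in $A$ is a subgroup generated by two elements $e,f$ with $b(e,f)=1$. It is necessarily free over $\Z/k$ on $e$ and $f$.

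Let $\F$ be the residue field of the local ring $\Z/k$. For finite $A$, define the \emph{rank} $r(A)$ to be half the rank of the induced alternating form on the vector space $A\otimes\F$. Subgroups of $A$ are always given the restricted form.

\begin{lemma}\label{lem:rank}
Let $A$ be finite.
\begin{enumerate}
\item[(i)] If $r(A)\geq1$, then $A$ contains a hyperbolic plane.
\item[(ii)] If $P\subset A$ is a hyperbolic plane, then $A=P\oplus P^\perp$ and $r(P^\perp)=r(A)-1$.
\item[(iii)] Every homomorphism $\lambda\colon A\to\Z/k$ satisfies $r(\Ker\lambda)\geq r(A)-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), some value $b(e,f)$ is a unit, and we rescale $f$. In (ii), the map $x\mapsto b(x,f)e+b(e,x)f$ is a projection onto $P$ with kernel $P^\perp$, and rank is additive under orthogonal sums. In (iii), the group $A/\Ker\lambda$ is cyclic, so the image of $(\Ker\lambda)\otimes\F$ in $A\otimes\F$ has codimension at most one. Restricting the form to this image lowers its rank by at most two, and pulling it back along a surjection does not change its rank.
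\end{proof}

\section{Linking Forms and Embeddings}\label{sec:manifolds}

\subsection{The linking form}
Let $U$ be a simply connected oriented $d$-manifold, not necessarily closed or compact. Put
\[
A(U)=\{x\in\pi_{2n}(U)\mid kx=0\}.
\]
Represent $x,y\in A(U)$ by disjoint cycles $\xi,\eta$, choose a chain $\zeta$ with $\partial\zeta=k\xi$, and let $b(x,y)\in\Z/k$ be the intersection number of $\zeta$ with $\eta$. Then $\frac1k b(x,y)\in\Q/\Z$ is the classical linking number of the Hurewicz images. In dimension $4n+1$ it is skew-symmetric \cite{W67}, so $b$ is alternating, as $k$ is odd. Orientation-preserving embeddings of codimension zero preserve $b$. If $U$ is compact then $A(U)$ is finite, and we write $r(U)=r(A(U))$.

The linking form of a closed manifold is non-singular. Hence $A(W'_k)=\pi_{2n}(W'_k)\cong(\Z/k)^2$ is a hyperbolic plane.

\subsection{The classification theorem}
We need the following case of \cite[Theorem 7]{W67}.

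\begin{theorem}[Wall]\label{thm:wall}
Let $N_0$ and $N_1$ be compact, oriented, $(2n-1)$-connected $(4n+1)$-manifolds, $n\geq2$, whose boundaries are homotopy spheres. Suppose that the groups $H_{2n}(N_i)$ are finite of odd order and that their linking forms are isomorphic. Then there is an orientation-preserving diffeomorphism $N_0\cong N_1$.
\end{theorem}

The other invariants in Wall's list vanish here, because $\Hom(H_{2n}(N_i),\pi_{2n-1}(SO))$, $H_{2n}(N_i)\otimes\pi_{2n}(SO)$ and $H_{2n}(N_i)\otimes\Z/2$ are all zero.

\subsection{Realizing a hyperbolic plane}

\begin{proposition}\label{prop:embed}
Let $U$ be a $2$-connected oriented $d$-manifold and let $P\subset A(U)$ be a hyperbolic plane. Then there is an orientation-preserving embedding $W'_k\to\Int U$ which maps $\pi_{2n}(W'_k)$ onto $P$.
\end{proposition}

\begin{proof}
Replace $U$ by its interior and triangulate it smoothly. Let $Q$ be a finite simplicial complex of dimension $2n+1$ homotopy equivalent to a wedge of two copies of $S^{2n}\cup_k D^{2n+1}$. Since $kP=0$, there is a map $\phi\colon Q\to U$ taking $\pi_{2n}(Q)$ isomorphically onto $P$. By general position \cite[Chapter 5]{RS}, we may take $\phi$ piecewise linear and non-degenerate, with singular set of dimension at most $2(2n+1)-d=1$. After subdivision, $\phi$ is a simplicial map onto a complex $L\subset U$ and is bijective on simplices of dimension at least two. Thus $L$ is the pushout of
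\[
Q\longleftarrow Q^{(1)}\longrightarrow L^{(1)},
\]
where the superscript denotes the $1$-skeleton. The left-hand map is a null-homotopic cofibration. So there is a homotopy equivalence $(\phi,\alpha)\colon Q\vee T\to L$, where $T$ is a finite $2$-complex equivalent to the mapping cone of the right-hand map.

Make $\alpha\colon T\to L$ simplicial and let $L^+\supset L$ be its simplicial mapping cone. Then $\phi\colon Q\to L^+$ is a homotopy equivalence. Since $U$ is $2$-connected, $\alpha$ is null-homotopic in $U$, so the inclusion of $L$ extends to a map $L^+\to U$. The simplices of $L^+$ outside $L$ have dimension at most $3$, and
\[
3+\dim L^+\leq 2n+4<d.
\]
By general position relative to $L$, we may therefore take $L^+\to U$ to be a piecewise linear embedding.

Let $N\subset U$ be a smooth regular neighborhood of $L^+$ \cite{Hi}. Then $N\simeq Q$, and $\pi_{2n}(N)$ maps isomorphically onto $P$. In particular the linking form of $N$ is hyperbolic. As $L^+$ has codimension at least $2n\geq4$, the boundary $\partial N\simeq N\setminus L^+$ is simply connected. By Lefschetz duality, $H_j(N,\partial N)=0$ for $j\neq 2n,d$, and the map
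\[
H_{2n}(N)\longrightarrow H_{2n}(N,\partial N)\cong H^{2n+1}(N)\cong\Hom(H_{2n}(N),\Q/\Z)
\]
is, up to sign, the adjoint of the linking form. This map is thus an isomorphism, and the exact sequence of the pair shows that $\partial N$ is a homotopy sphere. Theorem \ref{thm:wall} gives $W'_k\cong N$.
\end{proof}

\section{Disjunction}\label{sec:disjunction}

From now on $M$ is a compact, oriented, $2$-connected $d$-manifold with non-empty boundary.

\subsection{Vertices and their cores}

\begin{construction}\label{con:core}
Let $D^d_+$ be the closed half-disk and let $\Wb=D^d_+\# W_k$, the sum being formed in the interior. Its boundary consists of the flat face $\partial_0\Wb=D^{d-1}$ and the hemisphere $\partial_1\Wb$. Equivalently, $\Wb$ is obtained from $W'_k$ by attaching half of a $1$-handle, $[0,1]\times D^{d-1}$, along $\{1\}\times D^{d-1}$, with $\partial_0\Wb=\{0\}\times D^{d-1}$.

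By Smale's theorem on minimal Morse functions \cite[Theorem 6.1]{Sm}, $W'_k$ has a handle decomposition with all indices at most $2n+1$. Choose a downward gradient-like vector field for the resulting decomposition of $\Wb$. It points inward along $\partial_1\Wb$, and near $\partial_0\Wb$ it has the standard form $(x,-z)$ in the coordinates $(x,z)$ of the half-handle. Its flow consists of embeddings $\theta_s\colon\Wb\to\Wb$, $s\geq0$, with $\theta_s(z)=e^{-s}z$ on $\partial_0\Wb$. The \emph{core}
\[
Y=\bigcap_{s\geq0}\theta_s(\Wb)
\]
is the union of the descending manifolds of the zeros of the field. It has the following properties.
\begin{enumerate}
\item[(C1)] $Y$ is compact and meets $\partial\Wb$ only at the center of $\partial_0\Wb$. The rest of $Y$ is a finite union of submanifolds (not necessarily closed) of dimension at most $2n+1$.
\item[(C2)] $\theta_s(Y)=Y$, and every neighborhood of $Y$ contains $\theta_s(\Wb)$ for all large $s$.
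\item[(C3)] The flow identifies $\Wb\setminus Y$ with $\partial_1\Wb\times[0,\infty)$, which is contractible.
\end{enumerate}
\end{construction}

\begin{defn}
Fix a chart $a\colon\R^{d-1}\to\partial M$. A \emph{vertex} is an embedding $v\colon\Wb\to M$ such that $v^{-1}(\partial M)=\partial_0\Wb$ and
\[
v(z)=a(te_1+\epsilon z)\quad\text{for all }z\in\partial_0\Wb,
\]
for some $t=t(v)\in\R$ and $\epsilon>0$. Here $e_1$ is the first basis vector, and $a$ is oriented so that vertices preserve orientation. We call $v|_{\partial_0\Wb}$ the \emph{foot} of $v$, and put
\[
C_v=v(Y),\qquad P_v=v_*\pi_{2n}(\Wb)\subset A(M).
\]
Two vertices $v,w$ are \emph{adjacent} if $C_v\cap C_w=\emptyset$. They are \emph{transverse} if $C_v\cap C_w$ is a finite, possibly empty, union of submanifolds of $\Int M$ of dimension at most one. Let $V$ be the space of vertices in the $C^\infty$-topology.
\end{defn}

The space $V$ satisfies the assumptions of Section \ref{sec:simplicial}. Each $P_v$ is a hyperbolic plane, and it is locally constant in $v$. For $F\subset V$ we write $F^\perp=\bigcap_{v\in F}P_v^\perp\subset A(M)$. Note that
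\begin{equation}\label{eq:orth}
\text{if $x\in A(M)$ is represented in $M\setminus C_v$, then $x\in P_v^\perp$.}
\end{equation}
Indeed, by (C2), a cycle representing an element of $P_v$ and a chain bounding $k$ times this cycle can be found in any neighborhood of $C_v$. Using (C2) once more, we see that adjacent vertices have orthogonal planes.

\subsection{The complement of a union of cores}

\begin{proposition}\label{prop:complement}
Let $F$ be a finite set of pairwise transverse vertices and let $U=M\setminus\bigcup_{v\in F}C_v$. Then $U$ is $2$-connected, and the inclusion maps $A(U)$ isomorphically onto $F^\perp$.
\end{proposition}

\begin{proof}
If $C\subset M$ is closed and $C\cap\Int M$ is a finite union of submanifolds of dimension at most $i$, then $(M,M\setminus C)$ is $(d-i-1)$-connected, by transversality. Hence $(M,U)$ is $(2n-1)$-connected. Since $2n-1\geq3$, it follows that $U$ is $2$-connected.

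Write $H_j(M|C)=H_j(M,M\setminus C)$. If $C$ is the intersection of one core with a union of others, the same observation with $i=1$ gives $H_j(M|C)=0$ for $j\leq4n-1$. Adding the cores one at a time, the Mayer--Vietoris sequence yields
\[
H_j(M,U)\cong\bigoplus_{v\in F}H_j(M|C_v)\qquad\text{for }j\leq4n-2,
\]
a range which includes $j=2n+1$. By excision and (C3),
\begin{equation}\label{eq:local}
H_j(M|C_v)\cong H_j(\Wb,\Wb\setminus Y)\cong\widetilde H_j(\Wb).
\end{equation}
Therefore $H_{2n}(M,U)$ has odd order and $H_{2n+1}(M,U)=0$.

Let $J$ be the mapping cone of $U\to M$. As $U$ is $2$-connected and $(M,U)$ is $(2n-1)$-connected, homotopy excision \cite[Proposition 4.28]{Ha} gives $\pi_{2n+1}(M,U)\cong\pi_{2n+1}(J)$. The space $J$ is $(2n-1)$-connected, so there is Whitehead's exact sequence \cite{Wh}
\[
H_{2n}(J)\otimes\Z/2\longrightarrow\pi_{2n+1}(J)\longrightarrow H_{2n+1}(J).
\]
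Both ends vanish, and hence $\pi_{2n+1}(M,U)=0$. Also $\pi_{2n}(M,U)\cong H_{2n}(M,U)$ by the Hurewicz theorem. The homotopy sequence of the pair now reads
\[
0\longrightarrow\pi_{2n}(U)\longrightarrow\pi_{2n}(M)\xrightarrow{\ (j_v)\ }\bigoplus_{v\in F}H_{2n}(M|C_v).
\]
It identifies $A(U)$ with the intersection of the subgroups $B_v=A(M)\cap\Ker j_v$.

It remains to see that $B_v=P_v^\perp$. The same sequence for $F=\{v\}$, together with \eqref{eq:orth}, shows that $B_v\subset P_v^\perp$. By \eqref{eq:local}, $j_v$ maps $P_v$ isomorphically onto $H_{2n}(M|C_v)$, so $B_v$ is a complement to $P_v$ in $A(M)$. The same is true of $P_v^\perp$, and the two are therefore equal.
\end{proof}

\subsection{A dense set in general position}
The vertices transverse to each of finitely many given vertices are dense in $V$. To see this, first perturb $t(v)$ so that it differs from the given values, which separates $C_v$ from the given cores near $\partial M$. Then perturb $v$ in the interior so that the submanifolds in (C1) meet those of the given cores transversely. The intersections have dimension at most $2(2n+1)-d=1$.

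The space $V$ is second countable. Enumerate the non-empty sets of a countable base, and choose in each a vertex transverse to those chosen before. We obtain a \emph{dense set $D\subset V$ of pairwise transverse vertices}, which we fix.

\begin{corollary}\label{cor:cone}
Let $F\subset V$ be a finite set of pairwise transverse vertices and let $P\subset F^\perp$ be a hyperbolic plane. Then there is a vertex $w\in D$ with $P_w=P$ which is adjacent to every element of $F$.
\end{corollary}

\begin{proof}
Let $U=M\setminus\bigcup_{v\in F}C_v$. Propositions \ref{prop:complement} and \ref{prop:embed} give an orientation-preserving embedding $W'_k\to\Int U$ realizing $P$. The manifold $U$ is connected and contains all but finitely many of the points $a(te_1)$. Join the boundary of the embedded $W'_k$ to one of these points by an arc in $U$ lying outside its interior, and thicken the arc to a half-handle. This gives a vertex $w$ with $w(\Wb)\subset U$ and $P_w=P$. Both conditions are open, so some $w\in D$ satisfies them.
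\end{proof}

\section{High Connectivity}\label{sec:connectivity}

\begin{theorem}\label{thm:conn}
If $r(M)\geq2c+3$, then $|X_\bullet(V)|$ is $c$-connected.
\end{theorem}

We first prove a discrete version, in a form suited to induction. Let $\rho\subset V$ be a finite, possibly empty, set of pairwise adjacent vertices; these need not lie in $D$. For a subgroup $A\subset\rho^\perp$, put
\[
D(\rho,A)=\{v\in D_\rho\mid P_v\subset A\},\qquad K(\rho,A)=K(D(\rho,A)).
\]

\begin{proposition}\label{prop:discrete}
If $r(A)\geq2c+3$, then $K(\rho,A)$ is $c$-connected.
\end{proposition}

\begin{proof}
We use induction on $c$, for all $\rho$ and $A$ at once. There is nothing to prove for $c\leq-2$. For $c\geq-1$, choose $e,f\in A$ with $b(e,f)=1$, and let $P$ be the plane they span. Corollary \ref{cor:cone}, applied to $\rho$ and $P$, shows that $K(\rho,A)$ is non-empty. Consider the subgroups
\[
A_0=A\cap P^\perp\quad\subset\quad A_1=A\cap e^\perp=A_0\oplus\langle e\rangle\quad\subset\quad A_2=A.
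\]
Let $i\in\{0,1\}$ and let $\sigma$ be a $p$-simplex of $K(\rho,A_{i+1})$. Since adjacent vertices have orthogonal planes,
\[
D(\rho,A_i)_\sigma=D(\rho\cup\sigma,\,A_i\cap\sigma^\perp).
\]
By Lemma \ref{lem:rank}(ii) we have $r(A\cap\sigma^\perp)=r(A)-p-1$, and then (iii) gives $r(A_1\cap\sigma^\perp)\geq r(A)-p-2$. If $i=0$, then $e\in\sigma^\perp$, so that $A_1\cap\sigma^\perp=(A_0\cap\sigma^\perp)\oplus\langle e\rangle$. The element $e$ is orthogonal to this whole group, and hence $r(A_0\cap\sigma^\perp)=r(A_1\cap\sigma^\perp)$. For either value of $i$ we conclude that
\[
r(A_i\cap\sigma^\perp)\geq r(A)-p-2\geq2(c-p-1)+3.
\]
By induction, $K(D(\rho,A_i)_\sigma)$ is $(c-p-1)$-connected. So Lemma \ref{lem:flag} applies to the subset $D(\rho,A_i)$ of the discrete space $D(\rho,A_{i+1})^\delta$.

Using it for $i=1$ and then for $i=0$, we can deform any map from a sphere of dimension at most $c$ to $K(\rho,A)$ into $K(\rho,A_0)$. By compactness, its image then lies in $K(F)$ for a finite set $F\subset D(\rho,A_0)$. The vertices in $\rho\cup F$ are pairwise transverse, because any two of them are adjacent or both lie in $D$. Moreover $P\subset(\rho\cup F)^\perp$. Corollary \ref{cor:cone} provides $w\in D(\rho,A)$ adjacent to every element of $F$. The map is null-homotopic in the cone $K(F\cup\{w\})\subset K(\rho,A)$.
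\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conn}]
For $\sigma\in X_p(V)$ we have $K(D_\sigma)=K(\sigma,\sigma^\perp)$ and $r(\sigma^\perp)=r(M)-p-1$. By Proposition \ref{prop:discrete}, this complex is $(c-p-1)$-connected, and $K(D)=K(\emptyset,A(M))$ is $c$-connected. Now apply Lemma \ref{lem:flag} to $D\subset V$.
\end{proof}

\section{Homological Stability}\label{sec:stability}

The passage from Theorem \ref{thm:conn} to stability is Quillen's argument, in the form used in \cite{GRW}; a general framework is given in \cite{K}. We include it in order to verify the range.

\subsection{A semi-simplicial resolution}
Let $G$ be the group of diffeomorphisms of $M$ that fix $\partial M$ pointwise. We use the standard facts that fixing the boundary pointwise, to infinite order, on some neighborhood, or on a given collar leads to weakly equivalent groups, and that rounding corners makes no difference. In particular $BG\simeq\BDiff^\partial(M)$. Put
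\[
Z_p=EG\times_GX_p(V),\qquad Z_{-1}=BG.
\]
This is an augmented semi-simplicial space, and the homotopy fiber of $|Z_\bullet|\to BG$ is $|X_\bullet(V)|$.

Call $\sigma=(v_0,\dots,v_p)\in X_p(V)$ \emph{separated} if the images $v_i(\Wb)$ are pairwise disjoint. In that case, let $M_\sigma$ be the closure of the complement of these images. The stabilizer $G_\sigma$ is weakly equivalent to $\Diff^\partial(M_\sigma)$. By (C3), $M_\sigma$ is a deformation retract of the complement of the cores. So Proposition \ref{prop:complement} shows that $M_\sigma$ is $2$-connected and that
\begin{equation}\label{eq:rankdrop}
r(M_\sigma)=r(M)-p-1.
\end{equation}

For a vertex $v$, we call $BG_v\to BG$ a \emph{stabilization of rank $r(M)$}. If $M=M_0\# W_k$, we may take $v$ to be the evident copy of $D^d_+\# W_k$ in the attached cobordism. Then $M_v$ is $M_0$ with a collar added, and $BG_v\to BG$ is equivalent to $\BDiff^\partial(M_0)\to\BDiff^\partial(M_0\# W_k)$. By \eqref{eq:rankdrop}, it has rank $r(M_0)+1$.

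\begin{lemma}\label{lem:resolution}
Let $p\geq0$.
\begin{enumerate}
\item[(i)] Fix $p+1$ disjoint feet, in increasing order. Then $Z_p$ is weakly equivalent to $\coprod BG_\sigma$, where $\sigma$ runs over representatives for the $G$-orbits of separated simplices with these feet.
\item[(ii)] All face maps $Z_p\to Z_{p-1}$ induce the same map on homology. The last face map sends each path component of $Z_p$ to a path component of $Z_{p-1}$ by a map equivalent to a stabilization of rank $r(M)-p$.
\item[(iii)] If $r(M)\geq p+3$, then $Z_p$ is path-connected and $Z_{p+1}$ is non-empty.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Precomposition with $\theta_s$ preserves both $X_p(V)$ and its subspace of separated simplices, and by (C2) it eventually moves any compact set into that subspace. So the inclusion of the subspace is a weak equivalence. By isotopy extension, recording the parameters $(t_i,\epsilon_i)$ of the feet fibers the subspace over a convex set. Hence the $G$-space of separated simplices with the given feet includes into $X_p(V)$ by a weak equivalence. By the parametrized isotopy extension theorem \cite{Ce}, the action on this space has local sections. Its orbits are therefore open and of the form $G/G_\sigma$, which proves (i).

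(ii) Let $\sigma=(v_0,\dots,v_p)$ be separated and put $\tau=d_p\sigma$. On the component of $\sigma$, the last face map is $BG_\sigma\to BG_\tau$. This is the stabilization given by $v_p$, viewed as a vertex of $M_\tau$ by means of a chart around its foot. It has rank $r(M)-p$.

To compare $d_i$ and $d_{i+1}$, write $v=v_i$ and $w=v_{i+1}$, and let $I=a([t(v),t(w)]e_1)$. Let $G'\subset G_\sigma$ be the weakly equivalent subgroup fixing a collar of $\partial M_\sigma$. Choose a connected open neighborhood $R$ of $v(\Wb)\cup I\cup w(\Wb)$ which is fixed pointwise by $G'$ and misses the other $v_j(\Wb)$. Regard $W'_k$ as the summand in the interior of $\Wb=D^d_+\# W_k$. Shrink the foot of $w$, slide it along $I$, and expand it to the foot of $v$. This can be done by an ambient isotopy supported in $R$ and so close to $\partial M$ that it fixes a neighborhood of $v(W'_k)\cup w(W'_k)$. It gives a path of vertices in $R$ from $w$ to a vertex $w'$.

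Now undo two connected sums, replacing $v(W'_k)$ and $w(W'_k)$ by disks, to obtain a connected manifold $\widehat R$ from $R$. The embeddings $v\sqcup w|_{W'_k}$ and $w'\sqcup v|_{W'_k}$ become orientation-preserving embeddings $D^d_+\sqcup D^d\to\widehat R$ which agree on the flat face of $D^d_+$. By uniqueness of collars and the disk theorem, there is a compactly supported diffeomorphism of $\widehat R$ which fixes the boundary and carries the first embedding to the second. It exchanges the two inserted disks, and we may arrange that it respects their parametrizations on slightly larger disks. It therefore defines an element $h\in G$, supported in $R$, with $hv=w'$.

Thus $h$ centralizes $G'$, and $h\cdot d_{i+1}\sigma$ is joined to $d_i\sigma$ by a path of $G'$-fixed simplices. A $G'$-fixed simplex determines a map $BG'\to Z_{p-1}$, whose homotopy class changes neither along such a path nor under an element centralizing $G'$. So $d_i$ and $d_{i+1}$ become homotopic on $BG'\simeq BG_\sigma$.

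(iii) Repeated use of Corollary \ref{cor:cone} and Lemma \ref{lem:rank} gives a simplex with $r(M)$ vertices, so $Z_p$ and $Z_{p+1}$ are non-empty. If $r(M)\geq3$, then $|Z_\bullet|$ is path-connected by Theorem \ref{thm:conn}. The two face maps $\pi_0(Z_1)\to\pi_0(Z_0)$ agree by (ii), so $Z_0$ is path-connected. By (i), $G$ then acts transitively on the vertices with a given foot. Apply this in turn to $M,M_{v_0},\dots,M_{(v_0,\dots,v_{p-1})}$, all of which have rank at least $3$ by \eqref{eq:rankdrop}. It follows that $G$ acts transitively on the separated $p$-simplices with given feet, and (i) finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rank}}
We show by induction on $\ell$ that every stabilization of rank $r$ is surjective on $H_\ell$ if $r\geq2\ell+2$ and bijective if $r\geq2\ell+3$. This is clear for $\ell=0$, so let $\ell\geq1$ and $r=r(M)\geq2\ell+2$.

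Consider the spectral sequence of the augmented semi-simplicial space $Z_\bullet$, with $E^1_{p,q}=H_q(Z_p)$ for $p\geq-1$. It converges to $H_{p+q+1}(BG,|Z_\bullet|)$, so Theorem \ref{thm:conn} gives
\begin{equation}\label{eq:infty}
E^\infty_{p,q}=0\qquad\text{if }2(p+q)+3\leq r.
\end{equation}
By Lemma \ref{lem:resolution}(ii), the differential $d^1\colon E^1_{p,q}\to E^1_{p-1,q}$ is zero for odd $p$ and is induced by the last face map for even $p$. As $Z_0$ is path-connected, the map to be studied is $d^1\colon E^1_{0,\ell}\to E^1_{-1,\ell}$. We claim that
\begin{equation}\label{eq:two}
E^2_{p,q}=0\qquad\text{if }p\geq1,\quad 0\leq q<\ell,\quad p+2q+3\leq r.
\end{equation}
In this range $Z_p$ is path-connected and $Z_{p+1}$ is non-empty. If $p$ is even, the differential leaving $E^1_{p,q}$ is given by a stabilization of rank $r-p\geq2q+3$, and is injective by induction. If $p$ is odd, the differential entering $E^1_{p,q}$ is given on each component of $Z_{p+1}$ by a stabilization of rank $r-p-1\geq2q+2$, and is surjective by induction. This proves \eqref{eq:two}.

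The higher differentials into position $(-1,\ell)$ start at positions $(p,q)$ with $p+q=\ell$ and $p\geq1$. There $p+2q+3\leq2\ell+2\leq r$, so they vanish by \eqref{eq:two}. Hence $E^2_{-1,\ell}=E^\infty_{-1,\ell}$, which is zero by \eqref{eq:infty}. This is surjectivity.

Suppose that $r\geq2\ell+3$. The higher differentials into position $(0,\ell)$ start at positions with $p+q=\ell+1$ and $p\geq2$. There $p+2q+3\leq2\ell+3\leq r$, so they vanish too, and $E^2_{0,\ell}=E^\infty_{0,\ell}=0$. Since $d^1\colon E^1_{1,\ell}\to E^1_{0,\ell}$ is zero, this is injectivity. \qed

\subsection{Proof of Theorem \ref{thm:main}}
The linking form of $W$ is non-singular, and it is alternating because $H_{2n}(W)$ has odd order. Such a form is an orthogonal sum of hyperbolic forms on groups $(\Z/k_i)^2$, with each $k_i$ a prime power \cite[Lemma 7]{W63}. Here the $k_i$ are odd. Applying Theorem \ref{thm:wall} to the complements of disks, we obtain
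\[
W\cong W_{k_1}\#\cdots\# W_{k_m}\#\Sigma
\]
for some $m\geq0$ and some homotopy sphere $\Sigma$. Stabilization by $W$ is the composite of the stabilizations by these summands.

The complement of an open disk in $\Sigma$ is a disk, by the $h$-cobordism theorem. Hence $([0,1]\times\partial_0M)\#\Sigma$ is a product relative to its incoming boundary, and stabilization by $\Sigma$ is a weak equivalence. The manifold to which $W_{k_i}$ is added is $2$-connected and contains $M\# W^{\# g}$, so it contains $g$ disjoint copies of $W'_{k_i}$. These give $g$ pairwise orthogonal hyperbolic planes, so by Lemma \ref{lem:rank}(ii) its rank for $k=k_i$ is at least $g$. By Theorem \ref{thm:rank}, each map in the composite is surjective on $H_\ell$ for $g\geq2\ell+1$ and bijective for $g\geq2\ell+2$. \qed

\begin{remark}
This argument applies with $M\# W^{\# g}$ replaced by any compact $2$-connected $d$-manifold with non-empty boundary that contains $g$ disjoint copies of $W$ minus an open disk. It therefore also gives \cite[Theorem 1.2]{P}, for all odd integers $k>2$.
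\end{remark}

\end{document}
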